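\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
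\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\rgamma}{\mathbf{R}\Gamma}

\begin{document}

\title{On the rank two Euler system of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a canonical Euler system of rank two directly from Heegner points over ring class fields, as predicted by Kataoka and Sano. The prime $p$ may be ordinary or supersingular for the elliptic curve, and split, inert or ramified in the imaginary quadratic field. We prove an explicit reciprocity law which relates this Euler system with first derivatives of complex $L$-functions. We also prove ``one half" of the equivariant Iwasawa main conjecture for it, and we deduce the other half from a single non-equivariant statement. This gives new cases of the equivariant Tamagawa number conjecture.
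\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper constructs the Euler system of rank two that is expected to lie behind the theory of Heegner points.

Let $E/\QQ$ be an elliptic curve of conductor $N$, $K$ an imaginary quadratic field of discriminant $D$, and $p$ a prime number. We set $T:=T_p(E)$ and $V:=\QQ_p\otimes_{\ZZ_p}T$, and we assume the following throughout.

\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(i)] $D<-4$, and every prime divisor of $N$ splits in $K$;
\item[(ii)] $p\geq 5$, $p\nmid N$, and $G_\QQ\to {\rm Aut}(E[p])$ is surjective.
\end{itemize}
\end{hypothesis}

If $E$ has no complex multiplication, then (ii) excludes only finitely many $p$. There is no condition on $a_p$ or on the decomposition of $p$ in $K$.

A conjecture of Burns, Sakamoto and Sano \cite[Conj.~4.15]{bss}, in the form given in \cite[Conj.~2.6]{KS}, predicts an Euler system of rank two for $T$ over $K$. Its members should be the ``special elements" $\eta_F$, which are defined by the leading terms at $s=1$ of the functions $L(E/K,\chi,s)$. Kataoka and Sano \cite{KS} proposed that this Euler system is made of Heegner points. For ordinary $p$ they defined, up to a unit, a ``Heegner element" over the anticyclotomic $\ZZ_p$-extension $K_\infty/K$. Assuming Perrin-Riou's Heegner point main conjecture, they lifted it to an Euler system by making arbitrary choices. They asked for a direct and canonical construction, and predicted that it would recover the special elements and would not need the ordinary hypothesis \cite[Rem.~5.6 and 5.20]{KS}. We give such a construction.

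\subsection{The rank two Euler system}

A prime $\ell\nmid Np$ is a {\it Kolyvagin prime} if it is inert in $K$ and $p$ divides both $\ell+1$ and $a_\ell$. Let $\cK$ be the largest pro-$p$ extension of $K$ inside the union of the ring class fields which is unramified at the prime divisors of $N$ and at the Kolyvagin primes. It contains $K_\infty$ and is ramified at a set of primes of positive density. We take $S:=\{\infty\}\cup\{v\mid Np\}$.

\begin{theorem}[see Theorem \ref{wedge} and \S\ref{sec proofs}]\label{main1}
There is a unique Euler system $c\in {\rm ES}_2(T,\cK)$ such that, for every finite subextension $F/K$ of $\cK/K$ and every character $\chi$ of $\Gal(F/K)$, we have
$$e_\chi c_F=\begin{cases} e_\chi\eta_F&\text{if }\ord_{s=1}L(E/K,\chi,s)=1,\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

The Euler system is given by a formula. Let $\alpha$ and $\beta$ be the roots of $x^2-a_px+p$. Each root gives a stabilized Heegner class, $\by_\alpha$ or $\by_\beta$, and at least one of the two classes is unbounded. Up to the Euler factors at $N$ and a normalizing constant, we have
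$$c=\frac{\by_\alpha\wedge \by_\beta}{\log \gamma},$$
where $\gamma$ generates an open subgroup of the inertia group at $p$. In the ordinary case $\beta$ has critical slope, so the norm relations do not determine $\by_\beta$. We construct both classes by using overconvergent cohomology.

The numerator vanishes at every character of finite order, so the values of $c$ are derivatives. We compute them by an explicit reciprocity law: the dual exponential of the derivative of the (normalized) difference of $\by_\alpha$ and $\by_\beta$ is the logarithm of the Heegner point. The proof is the same for split, inert and ramified $p$.

\begin{remark}
Exterior products of different stabilizations were used by B\"uy\"ukboduk and Lei \cite{BL} for Beilinson-Flach elements. Heegner classes in Coleman families were constructed for split $p$ by Jetchev, Loeffler and Zerbes \cite{JLZ}. Our local Lemma \ref{local} is a relative of the formula for the difference of two $p$-adic heights (see \cite{PR93}, \cite{BPS} and \cite{AKS}).
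\end{remark}

\subsection{The Iwasawa main conjecture}

Let ${\rm VS}(T,\cK)$ be the module of vertical determinantal systems of Burns and Sano. It is free of rank one over $\ZZ_p[[\Gal(\cK/K)]]$, and there is a canonical map $\Theta:{\rm VS}(T,\cK)\to{\rm ES}_2(T,\cK)$ (see \cite[Th.~2.18]{BS}). The Iwasawa main conjecture for $\cK/K$ asserts that $c$ is the image of a basis \cite[Conj.~3.4 and Rem.~3.8]{KS}. We prove ``one half" of it without further hypotheses.

\begin{theorem}[see Theorem \ref{basic}]\label{main2}
There is an element $\fz\in{\rm VS}(T,\cK)$ such that $\Theta(\fz)=c$.
\end{theorem}

The general result \cite[Th.~3.17]{KS} does not apply here, because it needs classes over ray class fields. We also allow $p$ to be anomalous and to divide Tamagawa numbers. Our proof rests on the fact that the height pairings attached to tame ring class characters span all alternating forms (Lemma \ref{bockstein}). We then let these characters become formal variables, as in the Taylor-Wiles method. Such limits have been used for Selmer groups in \cite{sweeting} and \cite{OAI}, and the last step of our proof is in the spirit of \cite{BBDS}.

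Since $\ZZ_p[[\Gal(\cK/K)]]$ is local, the other half can now be tested on a single quotient.

\begin{theorem}\label{main3}
The element $\fz$ is a basis of ${\rm VS}(T,\cK)$ in each of the following cases.
\begin{itemize}
\item[(a)] $\ord_{s=1}L(E/K,s)=1$, and the $p$-part of the Birch-Swinnerton-Dyer formula holds for $E/K$.
\item[(b)] $p$ is ordinary, and the Heegner point main conjecture \cite[Conj.~5.7]{KS} holds.
\end{itemize}
\end{theorem}

The main conjecture in (b) is a theorem of Burungale, Castella and Skinner \cite[Th.~1.2.2]{BCS} when $p$ splits in $K$ and $D$ is odd, whatever the rank of $E(K)$ is. Condition (a) holds whenever the Heegner point $y_K$ is not divisible by $p$ in $E(K)$ (see \S\ref{sec proofs}). The recent preprint \cite{OAI} asserts the Birch-Swinnerton-Dyer formula for all elliptic curves over $\QQ$ of analytic rank at most one, which makes the second condition in (a) automatic. Our proofs do not use that preprint.

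\subsection{The Tamagawa number conjecture}

\begin{corollary}\label{cor}
Assume (a) or (b) in Theorem \ref{main3}. Let $F/K$ be a finite subextension of $\cK/K$.
\begin{itemize}
\item[(i)] Conjecture 2.6 of \cite{KS} holds for $(T,\cK)$, that is, $c_F=\eta_F$.
\item[(ii)] The equivariant main conjecture \cite[Conj.~3.4]{KS} holds for $c$ and $FK_\infty/K$.
\item[(iii)] For a character $\chi$ of $\Gal(F/K)$, we have $\ord_{s=1}L(E/K,\chi,s)=1$ if and only if the $\chi$-component of $H^2(\cO_{F,S(F)},V)$ vanishes.
\item[(iv)] If $\ord_{s=1}L(E/F,s)=[F:K]$, then the equivariant Tamagawa number conjecture holds for $(h^1(E/F)(1),\ZZ_p[\Gal(F/K)])$.
\end{itemize}
\end{corollary}

The extension $F/K$ may be wildly ramified at $p$, also when $p$ is supersingular and does not split in $K$.

Castella and Sano \cite{CS} have recently developed an equivariant Heegner point main conjecture. In their Appendix B they obtain rank two elements from the determinant of a Selmer complex, extending the definition in \cite{KS}. For ordinary $p$, Theorem \ref{main2} and its consequences should be compared with that work. For supersingular $p$ which split in $K$, a signed main conjecture over $K_\infty$ is studied by Castella and Wan \cite{CW}. The definition of our Euler system involves no choice of a local condition at $p$.

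We do not treat bad reduction at $p$, or ramification at divisors of $N$ and at Kolyvagin primes. Outside the cases (a) and (b), we do not prove that $\fz$ is a basis.

\subsection{Notation}

We follow \cite{KS} for $\bigcap$, $S(F)$, $P_v(x)$, ${\rm ES}_2$, $\lambda_{T,F}$ and $\eta_F$, and we use the numbering of its arXiv version of March 2022.

We set $K_p:=K\otimes\QQ_p$, $\cO_p:=\cO_K\otimes\ZZ_p$, $\Tr:=\Tr_{K/\QQ}$ and $\Gamma:=\Gal(K_\infty/K)$. Complex conjugation is denoted by $\tau$, and the ring class field of conductor $r$ by $K[r]$. Let $L$ be the compositum of the quadratic extensions of $\QQ_p$. It contains the roots $\alpha_\ell,\beta_\ell$ of $x^2-a_\ell x+\ell$ for all $\ell\nmid N$. We write $\alpha=\alpha_p$ and $\beta=\beta_p$, and we take $\alpha$ to be the unit root if $p$ is ordinary.

Let $\cN$ be the set of square-free products of primes $\ell\neq p$ which ramify in $\cK/K$. Such a prime either splits in $K$, or is inert and satisfies $E(K_\ell)[p]=0$. For $m\in\cN$, let $\cG_m$ be the maximal pro-$p$ quotient of $\Gal(K[mp^\infty]/K)$, so that $\Gal(\cK/K)=\varprojlim_m\cG_m$. We set
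$$\Lambda_m:=\ZZ_p[[\cG_m]],\quad S_m:=S\cup\{v\mid m\},\quad \HH_m:=H^1(\cO_{K,S_m},T\otimes\Lambda_m).$$
Here $G_K$ acts on any $\Lambda_m$-algebra by the inverse of the tautological character. Accordingly we write $V_\chi:=V\otimes\chi^{-1}$, and $\chi(x)$ for the specialization of a class $x$ at $\chi$. The unique height one prime of $\Lambda_m$ containing $p$ is denoted by $\fp$.

Since $E(K)[p]=0$, the complex $\rgamma(\cO_{K,S_m},T\otimes\Lambda_m)$ is represented by a map $M^1\to M^2$ of finite free modules in degrees one and two. For any map of finite free modules with kernel $\HH_m$ we have
\begin{equation}\label{bidual}
{\bigcap}^2\HH_m=\ker\left({\bigwedge}^2M^1\to M^1\otimes M^2\right).
\end{equation}
Indeed, $\Lambda_m$ is reduced and Gorenstein, so at each height one prime every functional on $\HH_m$ extends to $M^1$.

The letter $C$ denotes constants which depend only on $E$, $K$ and $p$. The cyclotomic character $\chi_{\rm cyc}$ has Hodge-Tate weight $1$.

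\section{Heegner elements}

In this section, we attach an element of rank two to each character of finite order and compare it with the special element.

\subsection{Heegner points}

Fix an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\simeq\ZZ/N$. Fix also a modular parametrization $X_0(N)\to E$ whose Manin constant $c_E$ is prime to $p$. This is possible by \cite[Cor.~4.1]{mazur}, since $E[p]$ is irreducible. For $r$ prime to $N$, let $x_r\in X_0(N)(K[r])$ be the usual Heegner point of conductor $r$, and $P_r\in E(K[r])$ its image. For a character $\chi$ of $\Gal(\cK/K)$ of finite order and conductor $f_\chi$, we set
$$y_\chi:=\sum_{\sigma\in\Gal(K[f_\chi]/K)}\chi^{-1}(\sigma)\,\sigma P_{f_\chi}\in H^1_f(K,V_\chi).$$

For $\lambda\in\{\alpha_\ell,\beta_\ell\}$ we define a non-zero number
$$e_\ell(\lambda,\chi):=\begin{cases}\lambda^{-\ord_\ell(f_\chi)}&\text{if }\ell\mid f_\chi,\\ \prod_{v\mid\ell}(1-\chi(\Fr_v)\lambda^{-\deg v})&\text{if }\ell\nmid f_\chi.\end{cases}$$
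Let $r$ be a multiple of $f_\chi$. Choose a root $\lambda_\ell$ for each $\ell\mid r$, and extend $d\mapsto\lambda_d$ by complete multiplicativity. The norm relations \cite[\S3.1]{PR87} give
\begin{equation}\label{stab}
\sum_{\sigma\in\Gal(K[r]/K)}\chi^{-1}(\sigma)\,\sigma\left(\lambda_r^{-1}\sum_{d\mid r}\mu(d)\lambda_d^{-1}P_{r/d}\right)=\prod_{\ell\mid r}e_\ell(\lambda_\ell,\chi)\cdot y_\chi.
\end{equation}
Let $\Eul_r(\chi)$ be the factor by which $L(E/K,\chi,s)$ is multiplied at $s=1$ when the Euler factors at the places dividing $r$ are removed. Then
\begin{equation}\label{euler}
e_\ell(\alpha_\ell,\chi)\,e_\ell(\beta_\ell,\chi)=\ell^{-\ord_\ell(f_\chi)}\,\Eul_\ell(\chi).
\end{equation}

\subsection{The definition of Heegner elements}

Suppose that $\chi$ factors through $\Gal(F/K)$. Let $\Omega_\chi$ be the $\chi$-eigenspace of $F\otimes_\QQ\overline\QQ_p$, which has dimension two. Using a N\'eron differential $\omega_E$, we regard the Bloch-Kato maps as maps
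$$\log:H^1_f(K_p,V_\chi)\xrightarrow{\sim}\Omega_\chi\quad\text{and}\quad\exp^\ast:H^1(K_p,V_\chi)\to\Omega_\chi.$$
The local Tate pairing of $w$ with $x\in H^1_f(K_p,V_{\chi^{-1}})$ is $\Tr(\exp^\ast w\cdot\log x)$. The element $\tau$ gives $\overline\QQ_p$-linear isomorphisms between the spaces attached to $\chi$ and to $\chi^{-1}$. Since $\tau\sqrt D=-\sqrt D$, the form
$$[a,a']:=\Tr(\sqrt D\cdot a\cdot\tau a')$$
on $\Omega_\chi$ is alternating.

\begin{lemma}\label{sequence}
If $y_\chi\neq0$, then $\log y_\chi\neq0$, $H^2(\cO_{K,S(F)},V_\chi)=0$, and there is an exact sequence
$$0\to\overline\QQ_p\, y_\chi\to H^1(\cO_{K,S(F)},V_\chi)\xrightarrow{\exp^\ast}\Omega_\chi\to(\overline\QQ_p\,\tau y_\chi)^\ast\to0.$$
The image of $\exp^\ast$ is spanned by $\log y_\chi/\sqrt D$.
\end{lemma}

\begin{proof}
By Kolyvagin's method \cite[Th.~3.2]{nekCM}, $y_\chi$ spans $H^1_f(K,V_\chi)$. Since $\chi$ has $p$-power order, its conjugates over $\QQ$ are conjugate over $\QQ_p$. So $\log y_\chi=0$ would imply that the sum of the conjugates of $y_\chi$, which is a non-zero element of $E(F)\otimes\QQ$, is torsion locally at $p$. This is impossible. Poitou-Tate duality now gives the vanishing and the sequence. The last claim holds because $\Tr(\log y_\chi\cdot\tau\log y_\chi/\sqrt D)=0$.
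\end{proof}

\begin{definition}
If $y_\chi\neq0$, choose $w_\chi\in H^1(\cO_{K,S(F)},V_\chi)$ with $\exp^\ast w_\chi=\log y_\chi/\sqrt D$. We define the {\it Heegner element} of $\chi$ by
$$z_\chi:=f_\chi^{-1}\cdot y_\chi\wedge w_\chi\in{\bigwedge}^2H^1(\cO_{K,S(F)},V_\chi).$$
It is independent of the choice. If $y_\chi=0$, we set $z_\chi:=0$.
\end{definition}

\subsection{Relation with special elements}

The special elements depend on a basis $b$ of a free $\ZZ_p[[\Gal(\cK/K)]]$-module of rank one \cite[Conj.~2.6]{KS}. A change of $b$ multiplies all of them by a unit, so it suffices to prove our results for one $b$.

\begin{proposition}\label{GZ}
We have $y_\chi\neq0$ if and only if $\ord_{s=1}L(E/K,\chi,s)=1$. One can choose $b$ so that, for all $F$ and all such $\chi$,
$$\chi(\eta_F)=\Eul_{Npm}(\chi)\cdot z_\chi,\quad\text{where }S(F)=S_m.$$
\end{proposition}

\begin{proof}
Put $\Omega:=\int_{E(\CC)}|\omega_E\wedge\overline\omega_E|$, and let $\langle-,-\rangle_K$ be the N\'eron-Tate pairing relative to $K$. The Gross-Zagier formula \cite[Th.~1.1]{CST} reads
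\begin{equation}\label{GZformula}
L'(E/K,\chi,1)=\frac{\Omega}{c_E^2\sqrt{|D|}}\cdot\frac{\langle y_\chi,y_{\chi^{-1}}\rangle_K}{f_\chi}.
\end{equation}
Since the root number is $-1$, this proves the first claim.

The $\chi$-component of $\lambda_{T,F}$ is built from the sequence in Lemma \ref{sequence}, the pairing $\langle-,-\rangle_K$ and the period map, as in the proof of \cite[Prop.~5.3]{KS}. (Working relative to $F$ would multiply both the Tate pairing and the height by $[F:K]$, and would give the same map.) In what follows we ignore signs and powers of $2$ which are independent of $F$ and $\chi$.

Put $a:=\log y_\chi/\sqrt D$, and choose $a'\in\Omega_\chi$ with $\Tr(a'\cdot\tau\log y_\chi)=1$. Then $[a,a']=1$, and the exact sequence identifies $y_\chi\wedge w_\chi$ with $y_\chi\otimes\tau y_\chi\otimes(a\wedge a')$.

Fix $\iota:\overline\QQ\hookrightarrow\CC$. Let $b$ be the basis given by the place $\iota$ and a $\ZZ$-basis of $H_1(E(\CC),\ZZ)$. At this place, the period map sends $a\,\omega_E$ to $\iota(a)\omega_E+\iota(\tau a)\overline\omega_E$. Hence it sends $a\wedge a'$ to
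$$\iota(a\cdot\tau a'-\tau a\cdot a')\;\omega_E\wedge\overline\omega_E=\frac{[a,a']}{\iota(\sqrt D)}\;\omega_E\wedge\overline\omega_E=\frac{\Omega}{\sqrt{|D|}}\,\chi(b).$$
The Atkin-Lehner relation gives $\tau y_\chi=\pm\chi(\sigma)y_{\chi^{-1}}$, with a fixed sign and $\sigma=\Fr_{\mathfrak N}^{\pm1}$. By \eqref{GZformula} we obtain
$$\lambda_{T,F}(z_\chi)=c_E^2\,\chi(\sigma)\,L'(E/K,\chi,1)\,\chi(b).$$
Since $L(E/K,\chi,s)=L(E/K,\chi^{-1},s)$, it remains to multiply $b$ by the unit $c_E^2\sigma$ and by the ignored constant.
\end{proof}

\section{Stabilized Heegner classes}

In this section, we construct the classes $\by_\alpha$ and $\by_\beta$ and determine their local behavior at $p$ to first order.

\subsection{Statement}

Let $\psi:\Gamma\to\QQ_p$ be the homomorphism whose pullback to $\cO_p^\times$ is $a\mapsto\Tr(\log a/\sqrt D)$. Let $\gamma\in\cG_m$ be the image of $1+p\sqrt D\in\cO_p^\times$. Then $\psi(\gamma)\in p\ZZ_p^\times$. We set
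$$X:=\gamma-1,\quad\omega_n:=\gamma^{p^{n-1}}-1\quad(n\geq1),\quad\fl:=\log\gamma/\psi(\gamma).$$
The ring $\Lambda_m$ is finite free over $\ZZ_p[[X]]$, and $\Lambda_m/\omega_n$ is the group ring of the $p$-part of $\Gal(K[mp^n]/K)$.

Let $\cH_m$ be the base change of $\Lambda_m$ to the ring of power series in $X$ over $L$ which converge on the open unit disc. Let $\|\cdot\|_n$ be the Gauss norm of radius $p^{-1/p^{n-1}}$. We extend it to $M^1\otimes\cH_m$ by taking the maximum over the coordinates in a $\ZZ_p[[X]]$-basis of $M^1$. One has
\begin{equation}\label{norms}
\|\omega_n\|_n=p^{-1}\quad\text{and}\quad\|\log\gamma\|_n=p^{n-2}.
\end{equation}
By base change \cite[\S1]{pottharst}, $H^1(\cO_{K,S_m},T\otimes\cH_m)$ is the kernel of $M^1\otimes\cH_m\to M^2\otimes\cH_m$.

For a character $\chi$ of finite order we put $\tilde\chi:=\chi\cdot(1+\varepsilon\psi)$, where $\varepsilon^2=0$. Thus $\tilde\chi(\fl)=\varepsilon$.

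Let $\cD:=D_{\rm cris}(V)\otimes L$. For $\lambda\in\{\alpha,\beta\}$, let $\cD_\lambda$ be the line on which $\varphi=\lambda/p$. These lines are distinct, and both differ from $\Fil^0\cD$. In the supersingular case this is weak admissibility. In the ordinary case it holds because $E$ has no complex multiplication, so that $V$ is a non-split representation of $G_{\QQ_p}$ \cite[IV, A.2.4]{serre}. Let $W_\lambda\subset V\otimes L$ be the saturated sub-$B$-pair, or equivalently sub-$(\varphi,\Gamma)$-module, with crystalline module $\cD_\lambda$ (see \cite{berger}).

\begin{theorem}\label{classes}
Let $m\in\cN$, $d\mid m$ and $\lambda\in\{\alpha,\beta\}$. There is a class
$$\by_\lambda(d)\in H^1(\cO_{K,S_m},T\otimes\cH_m)$$
with the following properties.
\begin{itemize}
\item[(i)] $\|\by_\lambda(d)\|_n\leq C|\lambda|_p^{-n}$ for all $n\geq1$.
\item[(ii)] Modulo $\omega_n$, it is the corestriction from $K[mp^n]$ of the Kummer class of $\lambda^{-n}(P_{dp^n}-\lambda^{-1}P_{dp^{n-1}})$.
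\item[(iii)] For every character $\chi$ of $\cG_m$ of finite order, the localization at $p$ of $\tilde\chi(\by_\lambda(d))$ comes from $H^1(K_p,W_\lambda\otimes\tilde\chi^{-1})$.
\end{itemize}
\end{theorem}

\subsection{Overconvergent cohomology}

Put $Y:=Y_0(N)$, and let $k$ be the coordinate on a small closed disc around $0$. Let $\cA_k^{(n)}$ be the sheaf on $Y$ whose stalk at an elliptic curve $A$ is the unit ball in the Banach space of functions $\phi$ on $T_p(A)\setminus pT_p(A)$ with the following two properties: $\phi$ is analytic on each coset of $p^nT_p(A)$, and $\phi(av)=\exp(k\log a)\phi(v)$ for $a\in\ZZ_p^\times$. Since $p\geq5$ and $-1$ acts trivially, the automorphisms of points of $Y$ do no harm.

The operator $U$ is defined by the correspondence of $p$-isogenies $g:A'\to A$. It sends $\phi$ to $\phi\circ g$, extended by zero to those $v$ with $g(v)\in pT_p(A)$. If $g(v)\notin pT_p(A)$ and $n\geq 2$, then $g$ maps $v+p^{n-1}T_p(A')$ onto $(1+p^{n-1}\ZZ_p)(g(v)+p^nT_p(A))$. Hence $U$ maps the cohomology of $\cA_k^{(n)}$ to that of $\cA_k^{(n-1)}$.

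The $\lambda$-stabilization $f_\lambda$ of the newform of $E$ is ``noble" in the sense of \cite[\S4.6]{LZ16}, because $\alpha\neq\beta$ and $V$ is not locally split. We use the following known facts about the Coleman family through $f_\lambda$. They are stated in \cite[\S4.6 and Th.~6.3.2]{LZ16}, building on \cite{AIS} and \cite{liu}, for the dual sheaves of distributions. Poincar\'e duality translates them into the present form. After shrinking the disc, we have:
\begin{itemize}
\item The Hecke eigensystem of $f_\lambda$ cuts out a bounded $G_\QQ$-equivariant projection
$$\pr_\lambda:H^1(Y_{\overline\QQ},\cA_k^{(1)}(1))[1/p]\to\mathbf V$$
onto a free module of rank two, compatibly with specialization of $k$. The fiber $\mathbf V_0$ is the $f_\lambda$-eigenspace in $H^1(Y_0(Np)_{\overline\QQ},L(1))$, so that $\mathbf V_0\simeq V\otimes L$.
\item There is an exact sequence $0\to\mathbf W^+\to D_{\rm rig}^\dagger(\mathbf V)\to\mathbf W^-\to0$, where $\mathbf W^+$ and $\mathbf W^-$ have rank one and Sen weights $1$ and $-k$, and $\mathbf W^+_0=W_\lambda$.
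\end{itemize}
We extend $\pr_\lambda$ to the cohomology of $\cA_k^{(n)}$ by the formula $U^{1-n}\circ\pr_\lambda\circ U^{n-1}$.

Let $x\in Y(F)$ be a Heegner point. We have the residue sequence
\begin{equation}\label{gysin}
0\to H^1(Y_{\overline\QQ},\cA_k^{(n)}(1))\to H^1((Y\setminus x)_{\overline\QQ},\cA_k^{(n)}(1))\to\cA^{(n)}_{k,x}\to0.
\end{equation}
It is unramified outside $Np$, since $x$ is an integral point. We write $\AJ_x$ for its connecting homomorphism followed by $\pr_\lambda$, and we use the same symbol after twisting by a character.

\subsection{Proof of Theorem \ref{classes}}

\subsubsection{The construction}

Take $F:=K[m]$ and $x:=x_d$. The Tate module at $x$ is $\cO_p$, on which $G_F$ acts through a character $\kappa:G_F\to\cO_p^\times/\{\pm1\}$. This character identifies $\Gal(K[mp^\infty]/F)$ with $\cO_p^\times/\ZZ_p^\times$. We write $[a]$ for the resulting image of $a\in\cO_p^\times$ in $\cG_m$. Define a function of weight $0$ by
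$$\phi(a):=[a]^{-1}\quad(a\in\cO_p^\times),\qquad\phi(a):=0\quad\text{otherwise}.$$
It is $G_F$-invariant.

Let $\Lambda_{m,n}$ be the $p$-adic completion of $\Lambda_m[\omega_n/p]$. Its elements satisfy $\|\cdot\|_n\leq1$. On $1+p^n\cO_p$ we have $[a]=\exp(\pm\psi(a)\fl)$. Here $\psi(a)/p^n$ is an integral power series and $p^n\fl\in p\Lambda_{m,n}$. Hence $\phi$ lies in $\cA^{(n)}_{0,x}\widehat\otimes\Lambda_{m,n}$. The classes $\AJ_x(\phi)$ are compatible as $n$ varies, and we let $\by_\lambda(d)$ be their corestriction to $K$. Property (i) follows, since $U^{n-1}$ preserves the integral cohomology and $\pr_\lambda$ is bounded.

\subsubsection{The interpolation property}

A cyclic subgroup of order $p^n$ at a point $t_0\in Y$ is a path $(t_0,\dots,t_n)$ without backtracking in the tree of $p$-isogenies. Let $\mu(t_0,\dots,t_n)$ be the image under $\AJ_{t_0}$ of the characteristic function of the set of vectors which generate this subgroup modulo $p^n$. The definition of $U$ gives
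$$\lambda\mu(t_0,\dots,t_n)=\mu(t_1,\dots,t_n)\quad(n\geq2),\qquad\lambda\mu(t_0,t_1)=\sum_{t_2\neq t_0}\mu(t_1,t_2).$$
The quotient $\mathbf V_0$ of the cohomology of $Y_0(Np)$ is old at $p$. Hence $\mu(t_0,t_1)$ is a fixed linear combination of the Kummer classes $P(t_0)$ and $P(t_1)$ of the images of $t_0$ and $t_1$ in $E$. The condition that $U$ acts by $\lambda$ determines the ratio of the two coefficients. So we can normalize $\mathbf V_0\simeq V\otimes L$, once and for all, in such a way that
$$\mu(t_0,\dots,t_n)=\lambda^{-n}(P(t_n)-\lambda^{-1}P(t_{n-1})).$$
The vector $1\in\cO_p$ defines the path $(x_d,x_{dp},\dots,x_{dp^n})$. Under Shapiro's lemma, $\phi$ modulo $\omega_n$ corresponds to the characteristic function of this path. This proves (ii).

\subsubsection{The local condition}

Let $\sigma_1,\sigma_2$ be the two embeddings of $K$ in $L$. For $s=(s_1,s_2)$ in a small bidisc around $0$, we put
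$$\nu_s(a):=\chi([a])^{-1}\exp(s_1\log\sigma_1(a)+s_2\log\sigma_2(a))\quad(a\in\cO_p^\times).$$
Extended by zero, this is a function of weight $k=s_1+s_2$, on which $G_F$ acts by $(\nu_s\kappa)^{-1}$. Applying $\AJ_x$, we obtain an analytic family
$$y(s)\in H^1(F,\mathbf V\otimes\nu_s\kappa).$$
The class $\tilde\chi(\by_\lambda(d))$ is the corestriction of its pullback to a tangent vector of the line $s_1+s_2=0$ at $s=0$. So it suffices to show that, for every place $w\mid p$ of $F$, the image $y^-(s)$ of $y(s)$ in $H^1(F_w,\mathbf W^-\otimes\nu_s\kappa)$ is zero.

At $s=0$ the groups $H^0$ and $H^2$ of $\mathbf W^-\otimes\nu_s\kappa$ vanish, since the Frobenius eigenvalue is a Weil number of weight $-1$. By \cite[Th.~4.4.5]{KPX}, after shrinking the bidisc, the module $H^1$ is projective and commutes with base change. It is therefore enough to show that $y^-(s)=0$ for a Zariski dense set of points $s$.

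Let $s_1$ and $s_2$ be large positive integers, divisible by $p^2-1$ and by a large power of $p$. Then $\nu_s$ is locally polynomial of degree $k$. For the sheaf of such functions of a fixed level, the middle term of \eqref{gysin} is the cohomology of an open modular curve with coefficients in a symmetric power of the Tate module. It occurs in the cohomology of an open Kuga-Sato variety, so it is de Rham. The character $\nu_s\kappa$ is de Rham as well. Hence $y(s)$, and with it $y^-(s)$, is killed by the dual exponential map.

On the other hand, $W:=\mathbf W^-_k\otimes\nu_s\kappa$ has rank one, and its Hodge-Tate weights belong to $\{-s_1,-s_2\}$. Its slope is bounded on the bidisc. So its Frobenius eigenvalue has large valuation, and $D_{\rm cris}(W^\ast(1))^{\varphi=1}=0$. The exponential map of $W^\ast(1)$ is then injective, and it is bijective by comparison of dimensions. By duality (see \cite[\S2]{nakamura}), the dual exponential map of $W$ is injective. Thus $y^-(s)=0$, which proves (iii).\qed

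\section{An explicit reciprocity law}

In this section, we divide $\by_\alpha\wedge\by_\beta$ by the logarithm and compute the values of the quotient.

\subsection{A local formula}

Let $s_\lambda:\cD/\Fil^0\cD\to\cD_\lambda$ be the section of the projection. The difference $s_\beta-s_\alpha$ takes values in $\Fil^0\cD$. It sends the basis dual to $\omega_E$ to $\delta\cdot\omega_E$ for some $\delta\in L^\times$.

\begin{lemma}\label{local}
Let $\chi$ be of finite order. Suppose that $\tilde y_\alpha,\tilde y_\beta\in H^1(K_p,V_{\tilde\chi})$ have the same reduction $y$ modulo $\varepsilon$, and that $\tilde y_\lambda$ comes from $H^1(K_p,W_\lambda\otimes\tilde\chi^{-1})$. Write $\tilde y_\beta-\tilde y_\alpha=\varepsilon w$ with $w\in H^1(K_p,V_\chi)$. Then $y\in H^1_f(K_p,V_\chi)$ and
$$\exp^\ast w=\pm\delta\cdot\log y/\sqrt D,$$
with a sign which depends only on conventions.
\end{lemma}

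\begin{proof}
We work at one place $v\mid p$. The $B$-pair of $V\otimes L$ has de Rham lattice $tB_{\rm dR}^+\otimes\cD+B_{\rm dR}^+\otimes\Fil^0\cD$. It lies between the $B$-pairs $W'$ and $W''$ with the same $B_e$-part and with lattices $tB_{\rm dR}^+\otimes\cD$ and $B_{\rm dR}^+\otimes\cD$. Since $\cD_\lambda\neq\Fil^0\cD$, we have $W'=W_\alpha\oplus W_\beta$. Thus there is an exact sequence
\begin{equation}\label{bpair}
0\to W_\alpha\oplus W_\beta\to V\otimes L\to\CC_p\otimes\Fil^0\cD\to0.
\end{equation}

Twist by $\chi^{-1}$. The connecting map for $W'\subset W''$ is the sum of the exponential maps
$$\exp:D_{\rm dR}(W_\lambda\otimes\chi^{-1})\to H^1(K_v,W_\lambda\otimes\chi^{-1}).$$
These are bijective, because the Frobenius eigenvalues have weight $-1$. By functoriality, $y$ lies in $H^1_f$, and its unique lift to $W_\lambda\otimes\chi^{-1}$ is $y_\lambda=\exp(s_\lambda\log y)$. Hence $(-y_\alpha,y_\beta)$ is the image under the connecting map of \eqref{bpair} of
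$$a:=(s_\beta-s_\alpha)(\log y)\in H^0(K_v,\CC_p\otimes\Fil^0\cD\otimes\chi^{-1}).$$

Now tensor \eqref{bpair} with $0\to\chi^{-1}\xrightarrow{\varepsilon}\tilde\chi^{-1}\to\chi^{-1}\to0$. Let $\tilde x$ be a cocycle for $W'\otimes\tilde\chi^{-1}$ which lifts $(-\tilde y_\alpha,\tilde y_\beta)$. Its reduction is the coboundary of a $0$-cochain $b$ of the $B$-pair of $V_\chi$, and $b$ maps to $a$. If $\tilde b$ lifts $b$, then $\tilde x-d\tilde b$ represents $\varepsilon w$. Therefore the image of $w$ in $H^1(K_v,\CC_p\otimes\Fil^0\cD\otimes\chi^{-1})$ is $\pm a\cup\psi$.

By Kato's description of the dual exponential map, this image is also $\exp^\ast w\cup\log\chi_{\rm cyc}$. Finally, we have
$$\psi=\pm\log\chi_{\rm cyc}/\sqrt D\quad\text{in }H^1(K_v,\CC_p).$$
Indeed, unramified homomorphisms have trivial class. By Tate's theorem \cite[III, Appendix]{serre}, the homomorphism $a\mapsto\log\sigma(a)$ on $\cO_{K_v}^\times$ has class $\pm\log\chi_{\rm cyc}$ if $\sigma$ is the identity embedding, and class zero otherwise. This proves the lemma.
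\end{proof}

From now on we replace $\delta$ by $\pm\delta$, so that the sign in Lemma \ref{local} is $+$.

\subsection{The exterior product}

For $m\in\cN$ and $\lambda\in\{\alpha,\beta\}$, we stabilize at the primes dividing $m$:
$$\by_\lambda:=\alpha_m^{-1}\sum_{d\mid m}\mu(d)\alpha_d^{-1}\by_\lambda(m/d),\qquad\by'_\lambda:=\beta_m^{-1}\sum_{d\mid m}\mu(d)\beta_d^{-1}\by_\lambda(m/d).$$
Here $\alpha_d:=\prod_{\ell\mid d}\alpha_\ell$ and $\beta_d:=\prod_{\ell\mid d}\beta_\ell$ are $p$-adic units.

\begin{theorem}\label{wedge}
The element
$$z_m:=\frac{\by_\alpha\wedge\by'_\beta}{\delta\cdot\fl}$$
belongs to $p^{-C}\bigcap^2\HH_m$, with $C$ independent of $m$. For every character $\chi$ of $\cG_m$ of finite order, we have
\begin{equation}\label{interpolation}
\chi(z_m)=\Eul_{pm}(\chi)\cdot z_\chi.
\end{equation}
\end{theorem}

\begin{proof}
We work in $\bigwedge^2M^1\otimes\cH_m$. By \eqref{stab} and Theorem \ref{classes}(ii), we have $\chi(\by_\alpha)=e\,y_\chi$ and $\chi(\by'_\beta)=e'y_\chi$ with non-zero scalars $e$ and $e'$. By \eqref{euler}, we have $ee'=\Eul_{pm}(\chi)/f_\chi$.

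So $\by_\alpha\wedge\by'_\beta$ vanishes at all characters of finite order. Its coordinates vanish at all zeros of $\fl$, which are simple, and hence they are divisible by $\fl$. Since $\alpha\beta=p$, Theorem \ref{classes}(i) gives $\|\by_\alpha\wedge\by'_\beta\|_n\leq Cp^n$. The Gauss norm is multiplicative, so \eqref{norms} shows that $\|z_m\|_n\leq C$ for all $n$. Thus $z_m\in p^{-C}\bigwedge^2M^1\otimes\cO_L$.

Put $\tilde y_\alpha:=\tilde\chi(\by_\alpha)/e$ and $\tilde y_\beta:=\tilde\chi(\by'_\beta)/e'$. Both lift $y_\chi$, so $\tilde y_\beta-\tilde y_\alpha=\varepsilon w$ with $w\in H^1(\cO_{K,S_m},V_\chi)$. Since $\tilde\chi(\fl)=\varepsilon$, we obtain
$$\chi(z_m)=ee'\cdot y_\chi\wedge\delta^{-1}w.$$
By Theorem \ref{classes}(iii) and Lemma \ref{local}, we have $\exp^\ast(\delta^{-1}w)=\log y_\chi/\sqrt D$. This proves \eqref{interpolation}.

The right hand side of \eqref{interpolation} is equivariant for $\Gal(\overline\QQ_p/\QQ_p)$, so $z_m$ has coefficients in $\QQ_p$. The first claim now follows from \eqref{bidual}.
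\end{proof}

In particular, if $m\mid m'$, then the image of $z_{m'}$ over $\Lambda_m$ is
\begin{equation}\label{normrel}
\prod_{v\mid m'/m}P_v(\Fr_v^{-1})\cdot z_m.
\end{equation}

\section{Integrality}

In this section, we remove the denominator $p^C$ when $p$ is supersingular. When $p$ is ordinary, we remove it from certain contractions of $z_m$, which will suffice.

\subsection{The supersingular case}

\begin{proposition}\label{ss}
If $p$ is supersingular, then $z_m\in\bigcap^2\HH_m$.
\end{proposition}

\begin{proof}
We have $a_p=0$ and $\beta=-\alpha$. Let $\varphi_0$ be the Frobenius on the integral de Rham cohomology of $E$ over $\ZZ_p$. This lattice has the basis $\omega_E$, $\eta:=\varphi_0(\omega_E)/p$, and the eigenvectors of $\varphi_0$ are $\eta\pm(\alpha/p)\omega_E$. Hence $\alpha\delta$ is a unit.

Let $n\geq2$ and $\Phi_n:=\omega_n/\omega_{n-1}$. Restriction from level $n-1$ to level $n$ is multiplication by $\Phi_n$. So Theorem \ref{classes}(ii) gives congruences modulo $\omega_n$
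$$\by_\alpha\equiv Y_n:=\alpha^{-n}(y_n-\alpha^{-1}\Phi_ny_{n-1}),\qquad\by'_\beta\equiv Y_n':=\beta^{-n}(y'_n-\beta^{-1}\Phi_ny'_{n-1}),$$
where $y_j,y'_j\in M^1\otimes\cO_L$ lift Kummer classes of combinations of Heegner points of level $j$. By Theorem \ref{classes}(i) and \eqref{norms}, we have $\|(\by_\alpha-Y_n)/\omega_n\|_n\leq Cp^{n/2}$. On a fixed closed disc, $\omega_n$ has norm $O(p^{-n})$. Therefore $Y_n\to\by_\alpha$, and similarly $Y_n'\to\by'_\beta$.

At every character $\chi$ of level at most $j$, both $\chi(y_j)$ and $\chi(y_j')$ are multiples of $y_\chi$. Hence $y_i\wedge y'_j$ is divisible by $\omega_{\min(i,j)}$. Expanding, we obtain
$$Y_n\wedge Y'_n=\alpha^{-1}\frac{\omega_n}{p^n}\left(A_n+\frac{\Phi_n}pB_n\right)\quad\text{with }A_n,B_n\in{\bigwedge}^2M^1\otimes\cO_L.$$
We have $\Phi_n/p\to1$ and $\omega_n/p^n\to p^{-1}\log\gamma$, which is a unit multiple of $\fl$. By compactness, $A_n$ and $B_n$ converge along a subsequence, and the proposition follows.
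\end{proof}

\subsection{The ordinary case}

Let $p$ be ordinary, and let $F^+T\subset T$ be the Tate module of the formal group $\widehat E$. Replacing $\tau$ by another element of $G_\QQ\setminus G_K$ only multiplies the expressions below by a group element. So in this subsection we may assume that $\tau$ permutes the chosen decomposition groups at $p$.

For $v\mid p$, the decomposition group of $v$ in $\Gal(\cK/K)$ is a quotient of a group $\Delta$. Here $\Delta\simeq\ZZ_p^2$ is the pro-$p$ completion of $\QQ_p^\times$ if $p$ splits, and $\Delta\simeq\ZZ_p$ is that of $K_p^\times/\QQ_p^\times$ otherwise. The module $H^1(K_v,F^+T\otimes\ZZ_p[[\Delta]])$ is reflexive of rank $[K_v:\QQ_p]$, and hence free. We choose bases, and obtain classes
$$h_1,h_2\in H^1(K_p,F^+T\otimes\Lambda_m).$$
They form a basis at every height one prime of $\Lambda_m$, since the corresponding $H^2$ is finite. Let $\partial_i:\HH_m\to\Lambda_m$ be the local Tate pairing with $\tau h_i$. We write $\partial_i$ also for the contraction $x\wedge y\mapsto\partial_i(x)y-\partial_i(y)x$.

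For $\chi$ with $n:=\ord_p(f_\chi)\geq1$, we put
$$t_\chi:=\Tr\big(\log\chi(h_1)\cdot\tau\log\chi(h_2)/\sqrt D\big)\quad\text{and}\quad e(\chi):=(\alpha/\beta)^n\,t_\chi.$$
The classes $\by_\alpha$ and $\by'_\alpha$ are the usual $\Lambda$-adic Heegner classes. They are integral and lie in the $F^+$-part at $p$. Define $a_i$ by $\loc_p(\by'_\alpha)\wedge h_i=a_i\cdot h_1\wedge h_2$. Then \eqref{euler} and \eqref{interpolation} give
\begin{equation}\label{contraction}
\chi(\partial_iz_m)=-e(\chi)\,\chi(a_i)\,\chi(\by_\alpha).
\end{equation}

\begin{lemma}\label{unit}
The number $e(\chi)$ is a $p$-adic unit. There is a unit $e$ of $(\Lambda_m)_\fp$ such that $\chi(e)=e(\chi)$ for all but finitely many characters $\chi$ of $\cG_m$ of finite order.
\end{lemma}

\begin{proof}
Suppose that $p$ splits. The two-variable Coleman map of $F^+T$ is injective with pseudo-null cokernel \cite[Th.~8.2.3]{KLZ}. So it sends $h_i$ to a unit of $\widehat\ZZ_p^{\rm ur}[[\Delta]]$. Its value at a character of conductor $p^n$ is $\alpha^n\log\chi(h_i)$ divided by a Gauss sum \cite[Th.~4.15]{LZ14}. The local characters at the two places are mutually inverse and even, so the two Gauss sums have product $p^n$. Since $\alpha^{2n}/p^n=(\alpha/\beta)^n$, the product of the two units interpolates $e(\chi)$ up to a constant unit. The resulting element $e$ lies in $\Lambda_m^\times$, as its values are Galois equivariant.

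Suppose that $p$ does not split. Let $K_{p,j}/K_p$ be the layer of degree $p^j$ cut out by $\Delta$. It is totally ramified. The group $H^1(K_{p,j},F^+T)=\widehat E(K_{p,j})$ is torsion-free. The conjugates of $h_1$ and $h_2$ form a basis of a subgroup of index $\#H^2(K_p,F^+T\otimes\ZZ_p[[\Delta]])$, because this $H^2$ is finite with trivial action of $\Delta$. The logarithm of $\widehat E$ preserves Haar measure. Hence the discriminant of the lattice spanned by the logarithms of these conjugates, divided by the discriminant of $K_{p,j}/\QQ_p$, has valuation independent of $j$.

The first discriminant is the product, over the characters $\chi$ of $\Gal(K_{p,j}/K_p)$, of
$$\det\big(\Tr(\log\chi(h_i)\cdot\log\chi^{-1}(h_{i'}))\big)_{i,i'}=\pm D\,t_\chi t_{\chi^{-1}}.$$
The second has valuation $\sum_\chi(\ord_pD+2\ord_pf_\chi)$, by the conductor-discriminant formula. Compare $j$ with $j-1$, and use that the characters of order $p^j$ are conjugate over $\QQ_p$. This gives $\ord_pt_\chi=\ord_pf_\chi$, so $e(\chi)$ is a unit.

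It remains to interpolate. By Cornut's theorem \cite{cornut}, $y_\chi\neq0$ for some character $\chi$ of $\Gamma$. By Lemma \ref{sequence}, the images over $\ZZ_p[[\Gamma]]$ of $\by_\alpha$ and of some $a_i$ (for $m=1$) are non-zero. So \eqref{contraction} shows that $e(\chi)$ is interpolated, at almost all characters of $\Gamma$, by an element $e$ of the quotient field of $\ZZ_p[[\Gamma]]$. The group $\Delta$ is open in $\Gamma$, and $e(\chi)$ depends only on $\chi|_\Delta$. Hence $e$ lies in the quotient field of $\ZZ_p[[\Delta]]$. Its values are units, so its $\mu$-invariant is zero. Thus its image is a unit of $(\Lambda_m)_\fp$ for every $m$.
\end{proof}

\begin{proposition}\label{ord}
For each $m\in\cN$ there is an element $t\in\Lambda_m\setminus\fp$ with the following property. Let $m'\in\cN$ be a multiple of $m$, and let $\cG_{m'}\to A$ be a homomorphism to a finite abelian $p$-group which is trivial on the decomposition groups at $p$. Let $z$ be the image of $z_{m'}$ over $\Lambda_m[A]$. Then
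$$t\cdot\partial_iz\in H^1(\cO_{K,S_{m'}},T\otimes\Lambda_m[A])\quad(i=1,2).$$
\end{proposition}

\begin{proof}
The local cohomology at $p$ over $\Lambda_m[A]$ is the base change of that over $\Lambda_m$. By \eqref{contraction} and Lemma \ref{unit}, we have $\partial_iz=-e\,a_i\,\by_\alpha$. Take $t$ to be the product of a denominator of $e$ and an element outside $\fp$ which annihilates $H^1(K_p,F^+T\otimes\Lambda_m)/\langle h_1,h_2\rangle$.
\end{proof}

\section{One half of the main conjecture}

In this section, we show that the elements $z_m$ come from the determinant of Galois cohomology.

\subsection{Selmer complexes}

Let $C_m$ be the Selmer complex \cite{nekovar} of $T\otimes\Lambda_m$ with the unramified local condition $\rgamma(K_v^{\rm ur}/K_v,T^{I_v}\otimes\Lambda_m)$ at $v\mid N$, and with no condition at $v\mid pm$. It is represented by a map of free modules in degrees one and two, of ranks $a+2$ and $a$. From now on $d:M^1\to M^2$ denotes this map.

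A place $v\mid N$ is split, so $\Fr_v$ has infinite order in $\Gamma$. It follows that $H^1(C_m)=\HH_m$. Moreover, the determinants of $C_m$ and of $\rgamma(\cO_{K,S_m},T\otimes\Lambda_m)$ differ by
$$\Eul_N:=\prod_{\ell\mid N}\prod_{v\mid\ell}(1-a_\ell\ell^{-1}\Fr_v^{-1}).$$
Fix a basis $\mathfrak b$ of ${\rm VS}(T,\cK)$, and write the component of $\Theta(\mathfrak b)$ over $\Lambda_m$ as $\Eul_N\cdot\theta_m$. Then $\theta_m\in\bigwedge^2M^1$ is a unit multiple of the vector of maximal minors of $d$. The elements $\theta_m$ satisfy the same relations \eqref{normrel} as the elements $z_m$.

\begin{theorem}\label{basic}
There is an element $u\in\ZZ_p[[\Gal(\cK/K)]]$ such that $z_m=u\,\theta_m$ for all $m\in\cN$.
\end{theorem}

We fix $m$ and put $\Lambda:=\Lambda_m$. For a height one prime $\fq$ of $\Lambda$, we put $\cO:=\Lambda/\fq$. Let $\Bbbk$ be its quotient field and $\chi:\cG_m\to\cO^\times$ the tautological character. We call $\fq$ {\it good} if either $\fq=\fp$, or $\chi$ is non-trivial and ramified at every prime dividing $m$.

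\begin{proposition}\label{localbasic}
If $\fq$ is good, then $z_m\in\Lambda_\fq\cdot\theta_m$.
\end{proposition}

We prove this in \S\ref{sec patch}. Let $\fq$ be good. We first check that
\begin{equation}\label{h0}
H^0(K_v,T\otimes\Bbbk(\chi^{\pm1}))=0\quad\text{for }v\mid pm.
\end{equation}
Suppose that $\Bbbk$ has characteristic zero. For $v\mid m$, the character $\chi$ is ramified and $T$ is not. For $v\mid p$, note that $\chi$ is residually trivial, whereas inertia acts residually non-trivially on every stable line of $V$. (In the ordinary case the only such line is $F^+V$.) Suppose now that $\fq=\fp$. Then $\chi$ has infinite order on the decomposition groups of the places above $p$ and of the split places. It is trivial on that of an inert place $v\mid m$, and there $E(K_v)[p]=0$. This proves \eqref{h0}. It also shows that, if $\fq=\fp$, then all local complexes over $\Bbbk$ at $v\mid Nm$ are acyclic.

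We put
$$H:=H^1(C_m\otimes\Bbbk)\quad\text{and}\quad H':=H^2(C_m\otimes\Bbbk)^\ast,$$
so that $\dim H=\dim H'+2$. The space $H$ consists of the classes of $T\otimes\Bbbk(\chi^{-1})$ which are unramified outside $pm$. By duality \cite[\S6.3]{nekovar} and \eqref{h0}, $H'$ consists of the classes of $T\otimes\Bbbk(\chi)$ which are unramified outside $pm$ and trivial at $pm$. In particular $\tau H'\subset H$.

When $p$ is ordinary and $\fq=\fp$, we also use the Selmer complex $C_m^{\rm ord}$, which has in addition the condition $F^+$ at $p$. Its spaces are $H^{\rm ord}\subset H$ and $\tau H^{\rm ord}$.

\subsection{Tame Bockstein maps}

Let $\cO_n$ be the quotient of $\cO$ by the $n$-th power of its maximal ideal. By a {\it Selmer pair} we mean a pair $(x,w)$ of classes of degree one with coefficients in $\cO$, where $x$ belongs to $C_m$ (or to $C_m^{\rm ord}$) and $w$ belongs to the dual Selmer complex.

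Suppose that $\xi:G_K\to\ZZ/p^n$ is trivial on the decomposition groups at $S_m$, and ramifies only at places whose Frobenius acts on $E[p]$ by $-1$. The local complexes at these places are acyclic, so adding them to $S_m$ does not change the Selmer complexes. Global duality then gives an element $\langle\xi\cup x,w\rangle\in\cO_n$.

\begin{lemma}\label{bockstein}
There are alternating forms $B_1,\dots,B_s$ on $H$, spanning the space of all alternating forms, with the following property. Given $n\geq1$ and finitely many Selmer pairs, there are ring class characters $\xi_1,\dots,\xi_s:G_K\to\ZZ/p^n$ as above, ramified only at split primes, such that
$$\langle\xi_j\cup x,w\rangle=B_j(x,\tau w)\quad\text{in }\cO_n$$
for all $j$ and all the given pairs.
\end{lemma}

\begin{proof}
{\it The forms.} Let $G$ be the kernel of $G_K\to{\rm Aut}(T)\times\cG_m$, and write $(-,-)$ for the Weil pairing. For $g,g'\in G$ we put
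$$b_{g,g'}(x,w):=(x(g),w(g'))-(x(g'),w(g)),$$
$$B_{g,g'}(x,x'):=b_{g,g'}(x,\tau x')-b_{g,g'}(\tau x,x').$$
The expression $b_{g,g'}$ is symmetric in its arguments, so $B_{g,g'}$ is an alternating form on $H$.

The image of $G_K$ in ${\rm Aut}(T)$ contains ${\rm SL}_2(\ZZ_p)$. So $G_K/G$ has a central element which acts by $-1$, and restriction of classes to $G$ is injective. The representations $T\otimes\Bbbk(\chi^{-1})$ and $T\otimes\Bbbk(\chi)$ are absolutely irreducible. They are not isomorphic, since $\chi^4\neq1$. By Schur's lemma, the pairs of maps $(x\mapsto x(g),\ x\mapsto(\tau x)(g))$ with $g\in G$ span $\Hom_\Bbbk(H,T\otimes\Bbbk)^2$.

The form $B_{g,g'}$ is bilinear in these pairs. Let $e_1,e_2$ be a symplectic basis of $T$, and let $l,l'\in H^\ast$. The pairs $(l\otimes e_1,0)$ and $(0,l'\otimes e_2)$ give the form $l\wedge l'$. Hence finitely many forms $B_j:=B_{g_j,g_j'}$ span all alternating forms.

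{\it A formula for the pairing.} Represent the given pairs $(x,w)$, and also the pairs $(\tau x,\tau w)$, by cocycles with coefficients in $\cO_n$. The class of $x\cup w$ in $H^2(K,\cO_n(1))$ is trivial at every place, since the local conditions are orthogonal. So $x\cup w=df$ for a global $1$-cochain $f$. Choose a finite $\tau$-stable set $\Sigma\supset S_m$ which generates the class group and outside which all these cochains are unramified.

Let $v\notin\Sigma$ be a split place which splits completely in $K':=K(\mu_{p^n},(\cO_{K,\Sigma}^\times)^{1/p^n})$, and whose Frobenius $\sigma$ acts on $E[p]$ by $-1$. By class field theory, the power residue symbol at $v$ gives a character $\vartheta_v:G_K\to\mu_{p^n}\simeq\ZZ/p^n$ which is ramified only at $v$ and is trivial at $\Sigma$. Locally at $v$ we have $w=dw_v$, where $w_v=(\sigma-1)^{-1}w(\sigma)$. The cochain $\vartheta_v\cup f$ trivializes $\vartheta_v\cup x\cup w$ up to sign. In the resulting sum of local invariants, the terms at $\Sigma$ vanish because $\vartheta_v$ vanishes there, and the unramified terms vanish as well. Thus, with universal signs,
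\begin{equation}\label{tameheight}
\langle\vartheta_v\cup x,w\rangle=\pm\,{\rm inv}_v\big(\vartheta_v\cup(f+x\cup w_v)\big)=\pm\big(f(\sigma)+(x(\sigma),\sigma w_v)\big).
\end{equation}

{\it The characters.} Choose $\sigma_0\in G_{K'}$ which acts on $T$ by $-1$. (Any element acting by $-1$ has a $p$-power in $G_{K'}$.) Put $\sigma_j:=\sigma_0\,(g_j'g_j)^{-1}g_jg_j'$. The commutator fixes $K'$, acts trivially on the coefficients, and is killed by $x$ and $w$. The equation $df=x\cup w$ then gives
$$f(\sigma_j)=f(\sigma_0)-b_{g_j,g_j'}(x,w).$$
By the Chebotarev density theorem, there are split places $v_0,\dots,v_s$ whose Frobenius elements agree with $\sigma_0,\dots,\sigma_s$ in a finite quotient through which all the data factor. Put $\vartheta_j:=\vartheta_{v_j}-\vartheta_{v_0}$. By \eqref{tameheight}, we have $\langle\vartheta_j\cup x,w\rangle=\pm b_{g_j,g_j'}(x,w)$.

The character $\xi_j:=\pm(\vartheta_j-\vartheta_j^\tau)$ is anti-invariant under $\tau$, so it is a ring class character. Since $\langle\vartheta_j^\tau\cup x,w\rangle=\langle\vartheta_j\cup\tau x,\tau w\rangle$, it has the required property.
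\end{proof}

\subsection{Proof of Proposition \ref{localbasic}}\label{sec patch}

\subsubsection{Passage to the limit}

Choose bases of $H$ and $H'$ consisting of integral classes, and do the same for $C_m^{\rm ord}$ when it is used. Apply Lemma \ref{bockstein} to the resulting pairs for every $n$. We obtain multiples $m_n\in\cN$ of $m$ and homomorphisms
$$\Lambda_{m_n}\to\Lambda[(\ZZ/p^n)^s]=\Lambda[[Y_1,\dots,Y_s]]/((1+Y_j)^{p^n}-1)_j.$$
The base change of $C_{m_n}$ reduces to $C_m$ at $Y=0$. So it is represented by a matrix $d^{(n)}$ which lifts $d$.

Let $z^{(n)}$ be the image of $z_{m_n}$. By Theorem \ref{wedge} and \eqref{bidual}, $p^Cz^{(n)}$ has integral coordinates. It is killed by the map $\bigwedge^2M^1\to M^1\otimes M^2$ induced by $d^{(n)}$. By \eqref{normrel}, its value at $Y=0$ is a unit multiple of $z_m$, since the new Euler factors are residually equal to $4$.

By compactness, lifts of these data converge along a subsequence. We obtain a matrix $d_\infty$ over $\Lambda[[Y]]$ and an element $z_\infty\in p^{-C}\bigwedge^2M^1[[Y]]$ with the same properties. Let $\theta_\infty$ be the vector of maximal minors of $d_\infty$, and put $R:=\Lambda_\fq[[Y]]$. This is a Cohen-Macaulay local ring of dimension $s+1$.

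\subsubsection{The depth of the ideal of minors}

The linear term of $d^{(n)}$ in $Y_j$ induces the Bockstein map, which is the cup product with $\pm\xi_j$. Therefore $d_\infty$ is equivalent over $\Bbbk[[Y]]$ to the direct sum of an identity matrix and a map
$$H\otimes\Bbbk[[Y]]\to H'^\ast\otimes\Bbbk[[Y]]$$
with no constant term and with linear term $\pm\sum_jY_jB_j(-,\tau-)$.

Suppose that $h:=\dim H'>0$. For a given $w\neq0$, the condition $B(H,\tau w)=0$ on an alternating form $B$ has codimension $\dim H-1=h+1$. The line spanned by $w$ varies in a space of dimension $h-1$. So the linear term is surjective outside a cone of codimension at least two.

Let $I\subset R$ be the ideal of maximal minors of $d_\infty$. Passing to initial forms, we get $\dim\Bbbk[[Y]]/I\Bbbk[[Y]]\leq s-2$, and hence $\dim R/I\leq s-1$. Thus $I$ has depth at least two. If $h=0$, then $I=R$.

On the complement of $V(I)$ the map $d_\infty$ is surjective, and $\theta_\infty$ is a basis of the kernel of $\bigwedge^2M^1\to M^1\otimes M^2$. So $p^Cz_\infty/\theta_\infty$ is a regular function on this complement, and it extends to ${\rm Spec}(R)$. We conclude that
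$$z_\infty=u_\infty\theta_\infty\quad\text{with }u_\infty\in p^{-C}R.$$
It remains to show that $u_\infty\in R$, for then we can set $Y=0$. This is clear if $\fq\neq\fp$. If $p$ is supersingular, we can take $C=0$ by Proposition \ref{ss}.

\subsubsection{The ordinary case}

Let $p$ be ordinary and $\fq=\fp$. Represent $\partial=(\partial_1,\partial_2)$ by a matrix at level $0$ and by lifts of it at each level $n$. Passing to a further subsequence, we obtain a limit $\partial_\infty$. By Proposition \ref{ord}, $\partial_\infty z_\infty$ has coordinates in $R$.

At each level, the ordinary Selmer complex maps to the complex defined by the matrix $(d^{(n)},\partial^{(n)})$. At $Y=0$ this map is a quasi-isomorphism over $\Bbbk$. So the preceding argument applies to $(d_\infty,\partial_\infty)$. Its linear term is a generic alternating form on $H^{\rm ord}$, whose kernel has dimension at most one.

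Hence the kernel of $(d_\infty,\partial_\infty)$ over the quotient field of $\Bbbk[[Y]]$ has dimension at most one. The kernel of $d_\infty$ has dimension two, and $\theta_\infty$ spans its exterior square. Thus some coordinate $g$ of $\partial_\infty\theta_\infty$ is non-zero in $\Bbbk[[Y]]$. The ring $R/p$ is Cohen-Macaulay with unique minimal prime $\fp R$, so $g$ is not a zero divisor in it. Since $u_\infty g\in R$, we obtain $u_\infty\in R$.\qed

\subsection{Proof of Theorem \ref{basic}}

Let $A_m$ be the torsion subgroup of $\cG_m$. Lifting a fixed generator $1+Z$ of $\Gamma$, we write $\Lambda_m=\ZZ_p[A_m][[Z]]$. By Proposition \ref{localbasic}, $z_m=u_m\theta_m$ for some $u_m\in(\Lambda_m)_\fp$. Expand $u_m$ as a Laurent series in the $p$-adic completion of $\Lambda_m[1/Z]$. Write $u_m=u_m^++u_m^-$, where $u_m^+\in\Lambda_m$ and $u_m^-$ involves only negative powers of $Z$. We claim that
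\begin{equation}\label{polar}
\rho(u_m^-)\,\rho(\theta_m)=0\quad\text{for every character $\rho$ of }A_m.
\end{equation}
We may assume that $\rho(\theta_m)\neq0$.

Suppose that $\rho\neq1$. Let $\fq\neq\fp$ be a height one prime on the $\rho$-component, and let $m_0$ be the product of the primes dividing $m$ at which its character ramifies. Then $\fq$ comes from a good prime of $\Lambda_{m_0}$ with the same local ring. By Proposition \ref{localbasic} and \eqref{normrel}, $\rho(u_m)$ has no pole at $\fq$. Hence $\rho(u_m)\in\ZZ_p[\rho][[Z]][1/p]$, and $\rho(u_m^-)=0$.

Suppose that $\rho=1$. By \eqref{normrel}, the series $u_0:=\rho(u_m)$ is independent of $m$. So we may take $m$ to be a product of many split primes whose Frobenius acts on $E[p]$ by $-1$. Their Euler factors are units. Hence some coefficient $a\in\ZZ_p[A_m]$ of some coordinate of $\theta_m$ has augmentation of valuation $\mu$, where $\mu$ is finite and independent of $m$.

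By the previous case, every coefficient of $a\,u_m^-$ is killed by all non-trivial characters of $A_m$. It is therefore a multiple of the norm element, and its augmentation is divisible by $\#A_m$. Thus $p^\mu u_0^-$ is divisible by $\#A_m$, which can be made arbitrarily large. So $u_0^-=0$, and \eqref{polar} is proved.

It follows that $z_m=u_m^+\theta_m$. The sets $\{u\in\Lambda_m\mid z_m=u\theta_m\}$ are therefore non-empty and compact. They form an inverse system by \eqref{normrel}, since the Euler factors are not zero divisors. Any element of the inverse limit has the required property.\qed

\section{Proofs of the main results}\label{sec proofs}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $u$ be as in Theorem \ref{basic}, and put
$$\fz:=u\,\mathfrak b\quad\text{and}\quad c:=\Theta(\fz)\in{\rm ES}_2(T,\cK).$$
The component of $c$ over $\Lambda_m$ is
$$\Eul_N\cdot z_m=\Eul_N\cdot\frac{\by_\alpha\wedge\by'_\beta}{\delta\cdot\fl}.$$
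The interpolation property follows from \eqref{interpolation} and Proposition \ref{GZ}. It determines $c$, since exterior power biduals are torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
It suffices to show that $\chi(u)$ is a unit for one character $\chi$.

(a) If $\ord_{s=1}L(E/K,s)=1$, then $c_K=\eta_K$ by Theorem \ref{main1}. By \cite[Prop.~5.3 and 5.4]{KS}, the $p$-part of the Birch-Swinnerton-Dyer formula says exactly that $\eta_K$ is the image of a basis of ${\det}_{\ZZ_p}^{-1}(\rgamma(\cO_{K,S},T))$. This means that the augmentation of $u$ is a unit.

In general, this augmentation is the ratio of the two sides of the formula, up to a unit. By \eqref{GZformula}, the ratio is $[E(K):\ZZ y_K]^2$ divided by the order of the Tate-Shafarevich group and by the Tamagawa product. Since it lies in $\ZZ_p$, it is a unit if $y_K\notin pE(K)$, as claimed in the introduction.

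(b) We take $m=1$ and work over $\ZZ_p[[\Gamma]]$. By \cite{cornut}, Lemma \ref{sequence} and \eqref{contraction}, some $\partial_iz_1$ is non-zero. Hence the $H^2$ of $T\otimes\ZZ_p[[\Gamma]]$ is torsion and the ordinary Selmer group has rank one. So the element $z_\infty^{\rm Hg}$ of \cite[Def.~5.14]{KS} is defined.

The pair $(\partial_1,\partial_2)$ trivializes the determinant of the $F^-$-part of the local cohomology at $p$, and the places dividing $N$ contribute $\Eul_N$. Also, $\tau\by_\alpha$ differs from $\by_\alpha$ by the involution and a unit. Hence, up to a unit, we have $z_\infty^{\rm Hg}=\Eul_N\cdot\by_\alpha\wedge w$, where the image of $w$ in the $F^-$-part is the contraction of the basis dual to $\partial_1\wedge\partial_2$ with $\tau\loc_p(\by_\alpha)$. This means that $\partial_iw=a_i$ for $i=1,2$.

Comparing with \eqref{contraction}, we see that $c_{K_\infty}$ is a unit multiple of $e\cdot z_\infty^{\rm Hg}$. By \cite[Prop.~5.13 and Th.~5.18]{KS}, the Heegner point main conjecture says that $z_\infty^{\rm Hg}$ is the image of a basis. So the image of $u$ in $\ZZ_p[[\Gamma]]$ is a unit multiple of $e$. By Lemma \ref{unit}, $\chi(u)$ is a unit for almost all characters $\chi$ of $\Gamma$.
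\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Claim (ii) follows from Theorem \ref{main3} by projection. The $\chi$-component of the image of a basis under $\Theta$ is non-zero if and only if the $\chi$-component of $H^2(\cO_{F,S(F)},V)$ vanishes. Together with Theorem \ref{main1}, this gives (iii). By definition, $\eta_F$ is supported on the characters at which $H^2$ vanishes. So (iii) and Theorem \ref{main1} give (i).

In the situation of (iv), every character of $\Gal(F/K)$ has analytic rank one, and $\eta_F=c_F$ is the image of a basis of ${\det}^{-1}_{\ZZ_p[\Gal(F/K)]}(\rgamma(\cO_{F,S(F)},T))$. By \cite[\S2.4]{KS}, this is the equivariant Tamagawa number conjecture.
\end{proof}

\end{document}
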